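\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Stable Anosov magnetic energy levels]{A short proof that stable Anosov
magnetic energy levels are contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed Riemannian manifold of dimension $n\geq3$ that carries some
negatively curved metric, and let $\Sigma_k\subset TM$ be an Anosov energy level
of a magnetic flow. Suppose the weak bundles are $C^1$ if $n$ is odd, and the
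flow is $1/2$-pinched if $n$ is even. Merry and Paternain showed that $\Sigma_k$
is then stable exactly when it is of contact type. We give a short proof. It
uses no rigidity theorem, no Kanai connection and no orbit equivalence with a
geodesic flow, and it treats the dimensions $3$ and $7$ like all other odd
dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A closed $2$-form $\omega$ with one-dimensional kernel on a closed oriented
manifold $\Sigma^{2n-1}$ is called a \emph{Hamiltonian structure}. Consider the
$1$-forms $\lambda$ with $\lambda\wedge\omega^{n-1}>0$. If one of them satisfies
$\ker\omega\subseteq\ker d\lambda$, it is called \emph{stabilizing} and the
structure is \emph{stable}. If one of them satisfies $d\lambda=\omega$, the
structure is of \emph{contact type}.

Let $\phi_t$ be the flow of a vector field $F$ that spans $\ker\omega$. The
structure is \emph{Anosov} if there are an invariant splitting
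$T\Sigma=\R F\oplus E^s\oplus E^u$ and constants $C>0$ and $0<a\leq b$ with
\begin{equation}\label{eq:rates}
\begin{aligned}
C^{-1}e^{-bt}|X|&\leq|d\phi_t X|\leq Ce^{-at}|X|, &&X\in E^s,\\
C^{-1}e^{at}|Y|&\leq|d\phi_t Y|\leq Ce^{bt}|Y|, &&Y\in E^u,
\end{aligned}
\end{equation}
for all $t\geq0$. Neither this property nor the \emph{weak bundles}
$E^+=\R F\oplus E^s$ and $E^-=\R F\oplus E^u$ depend on $F$. The structure is
\emph{$1/2$-pinched} if for some $F$ one can take $b<2a$.

Our structures come from magnetic flows. Let $(M,g)$ be a closed connected
Riemannian $n$-manifold with a closed $2$-form $\sigma$, and let
$\pi:TM\to M$ be the projection. The \emph{twisted symplectic form} on $TM$ is
\[
\omega_1=-d\alpha+\pi^*\sigma,\qquad\text{where }
\alpha_v(X)=\langle d\pi(X),v\rangle .
\]
For $k>0$ it restricts to a Hamiltonian structure on
$\Sigma_k=\{|v|^2=2k\}$. We orient $TM$ by $\omega_1^n$, and $\Sigma_k$ as the
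boundary of the disc bundle. The purpose of this paper is to reprove the main
theorem of Merry and Paternain \cite{MP}.

\begin{thmA}
Let $n\geq3$, and let $M$ admit a metric of negative curvature, which need not
be $g$. Assume that $(\Sigma_k,\omega_1)$ is Anosov, and that either
\begin{itemize}
\item $n$ is odd and the weak bundles are $C^1$, or
\item $n$ is even and the structure is $1/2$-pinched.
\end{itemize}
Then $(\Sigma_k,\omega_1)$ is stable precisely when it is of contact type, and
in that case $\sigma$ is exact.
\end{thmA}

The first result of this kind, for high energies over strictly $1/4$-pinched
manifolds of even dimension, is due to Cieliebak, Frauenfelder and Paternain
\cite{CFP}. Both \cite{CFP} and \cite{MP} follow Kanai \cite{Kanai} in writing
$d\lambda=\omega_1(L\,\cdot,\cdot)$ and proving that $L$ is a scalar, and so do
we. The proof in \cite{MP} has three long steps, which we replace as follows.

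The hardest step excludes non-real eigenvalues of $L$ when $n$ is odd. In
\cite{MP} it is reduced to $n=3,7$ by the classification of almost complex
spheres. These two cases are settled by building a real analytic structure,
applying the rigidity theorem of Benoist, Foulon and Labourie \cite{BFL}, and
using Kanai's list of invariant $2$-forms in constant curvature. We observe
instead that a non-real eigenvalue would make $d\lambda$ an \emph{exact
symplectic form on a fibre} of $\Sigma_k\to M$, contradicting Stokes' theorem.
This takes a few lines of linear algebra. It generalizes a computation made for
hyperbolic $3$-space at the end of \cite{MP} and in \cite{CFP2}.

Another step produces a subbundle invariant under holonomy. We keep the idea of
Feres \cite{Feres} and Hamenst\"adt \cite{Ham} of intersecting subspaces along a
stable leaf, and Hamenst\"adt's idea of testing on the most slowly expanded
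vectors. Comparing growth rates directly removes the periodic orbits and Jordan
forms. The same estimate covers the pinched case, where it is a version of
Kanai's argument.

The remaining step, needed here only for even $n$, excludes invariant
foliations of the sphere of stable leaves. For this \cite{MP} uses Ma\~n\'e's
critical value to construct an orbit equivalence with a geodesic flow, and then
quotes a theorem of Foulon \cite{Foulon}. We need only a finite-to-one map to
the ideal boundary, which the stabilizing form provides. We then prove the
required version of Foulon's theorem by maximizing a function.

Apart from textbook differential topology, the proof relies only on
Theorems \ref{thm:anosov}, \ref{thm:transverse} and \ref{thm:boundary} below.
These are background results on which \cite{MP} also rests.

\section{Preliminaries on Anosov flows and holonomy}

From now on we assume the hypotheses of Theorem A and write $\Sigma=\Sigma_k$,
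$\omega=\omega_1|\Sigma$ and $m=n-1$. Contact type trivially implies stability,
so we fix a stabilizing form $\lambda$. We also fix $F$, with $b<2a$ if $n$ is
even. Replacing $F$ by $-F$ if necessary, we have $\lambda(F)>0$.

\begin{thm}\label{thm:anosov}
Consider a smooth Anosov flow on a closed connected manifold.
\begin{enumerate}
\item The bundles $E^s,E^u,E^+,E^-$ are tangent to invariant foliations with
smooth leaves. A weak leaf is the union of the orbits through any strong leaf
that it contains \cite{KH}.
\item If the flow preserves a volume form, all weak leaves are dense
\cite{Plante}.
\item If the flow is $1/2$-pinched, $E^+$ and $E^-$ are $C^1$ \cite{HPS,Has}.
\end{enumerate}
\end{thm}

Our flow preserves the volume form $\lambda\wedge\omega^{m}/\lambda(F)$. So the
weak leaves are dense, and $E^+$ is $C^1$ for either parity of $n$.

\begin{thm}[\cite{PP,P}]\label{thm:transverse}
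If $(\Sigma_k,\omega_1)$ is Anosov, then $E^+$ and $E^-$ are both complementary
to the tangent spaces of the fibres of $\pi:\Sigma_k\to M$.
\end{thm}

\subsection*{Holonomy}

Let $\tM$ be the universal cover of $M$, with deck group $\Gamma$. We lift all
objects to the sphere bundle $\pi:\tS\to\tM$ without renaming them. By
Theorem \ref{thm:transverse} and compactness, $d\pi|E^\pm$ and its inverse are
bounded. A weak leaf $W\subset\tS$ is complete, so $\pi|W$ is a covering of the
simply connected manifold $\tM$. Hence
\begin{equation}\label{eq:bilip}
\pi:W\to\tM\ \text{ is a bi-Lipschitz diffeomorphism, uniformly in }W.
\end{equation}

Fix a fibre $S\cong S^m$ of $\tS$, and let $p(v)$ be the point where the weak
stable leaf of $v$ meets $S$. We find $p(v)$ by lifting a path in $\tM$ along
$E^+$, that is, by solving an ordinary differential equation with $C^1$
coefficients. Therefore
\[
(\pi,p):\tS\to\tM\times S
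\]
is a $C^1$ diffeomorphism. The formula $\gamma\cdot p(v)=p(\gamma v)$ defines a
$C^1$ action of $\Gamma$ on $S$. All its orbits are dense, because the weak
stable leaves are dense in $\Sigma$.

\section{The invariant subbundles}

We begin with two familiar remarks on subbundles of $TS$; compare
\cite{Feres,Ham}.

\begin{lem}\label{lem:closed}
A closed $\Gamma$-invariant set $K\subseteq TS$ that meets each $T_\xi S$ in a
linear subspace $K_\xi$ is a continuous subbundle.
\end{lem}

\begin{proof}
The Grassmann bundles of $S$ are compact, so each set
$\{\xi:\dim K_\xi\geq j\}$ is closed. Being invariant, it is empty or all of
$S$. Thus $\xi\mapsto K_\xi$ is a section of a single Grassmann bundle. Its
graph is closed, so it is continuous.
\end{proof}

\begin{lem}\label{lem:euler}
If $n$ is odd, the only continuous subbundles of $TS$ are $0$ and $TS$.
\end{lem}

\begin{proof}
Take a subbundle of rank $0<r<m$ and a complement. Both are orientable, as $S$
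is simply connected. Their Euler classes lie in $H^r(S)=0$ and $H^{m-r}(S)=0$.
But the product of these classes is the Euler class of $TS$, which is nonzero
for even $m$.
\end{proof}

\subsection*{The endomorphism $L$}

The forms $\omega$ and $d\lambda$ are closed and annihilate $F$, so the flow
preserves them. By \eqref{eq:rates} they vanish on $E^+$ and on $E^-$. Each
therefore pairs the $C^1$ bundles $Q=T\Sigma/E^+$ and $E^+/\R F$, and the
pairing given by $\omega$ is nondegenerate. So the equation
\[
d\lambda(Y,X)=\omega(LY,X),\qquad Y\in Q,\ X\in E^+,
\]
defines a $C^1$ endomorphism $L$ of $Q$ that commutes with the flow. We identify
$Q$ with $E^u$ when convenient. For $\rho\in\R$ the form $d\lambda-\rho\omega$
annihilates $F$, vanishes on $E^s$ and on $E^u$, and pairs $E^u$ with $E^s$ by
$\omega((L-\rho)\,\cdot,\cdot)$. Hence
\begin{equation}\label{eq:kernel}
\rank(d\lambda-\rho\omega)=2\rank(L-\rho),\qquad
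E^u\cap\ker(d\lambda-\rho\omega)=\ker(L-\rho).
\end{equation}

For $v\in\tS$, the map $d_vp$ identifies $E^u(v)\cong Q_v$ with $T_{p(v)}S$. It
carries $L$ to an endomorphism $L_v$ of $T_{p(v)}S$, and the norm of $E^u(v)$ to
a norm $|\cdot|_v$. Since $p\circ\phi_t=p$, we have $L_{\phi_tv}=L_v$.

\begin{lem}\label{lem:lip}
There are $\delta,C_1>0$ with the following property. If $v$ and $w$ are joined
by a path of length $l\leq\delta$ in a weak stable leaf, then
$|(L_v-L_w)Y|_v\leq C_1l\,|Y|_v$ for all $Y\in T_{p(v)}S$.
\end{lem}

\begin{proof}
By compactness of $\Sigma$ we may work in one of finitely many bundle charts
$(x,y)$, identifying $Q$ with the $y$-directions. There
$E^+=\{dy=G(x,y)\,dx\}$ and $L=L(x,y)$, where the matrices $G$ and $L$ are
bounded in $C^1$. Let $x(s)$ be the projection of the path. The identification
$H:Q_v\to Q_w$ induced by $dp$ is the derivative of the solution of
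$\dot y=G(x(s),y)\dot x(s)$ with respect to its initial value. The variational
equation gives $H=\Id+O(l)$. Thus $L_v-L_w$, read in $Q_v$, is
$L(v)-H^{-1}L(w)H=O(l)$.
\end{proof}

\begin{prop}\label{prop:descend}
The endomorphism $L_v$ depends only on $p(v)$.
\end{prop}

\begin{proof}
For $\xi\in S$ put
\[
K_\xi=\{Y\in T_\xi S: L_vY=L_wY\text{ for all }v,w\in p^{-1}(\xi)\}.
\]
The union $K$ of these spaces is $\Gamma$-invariant. It is closed, being the
common kernel of the continuous endomorphisms
$\xi\mapsto L_{(x,\xi)}-L_{(x',\xi)}$ of $TS$, where $x,x'\in\tM$. By
Lemma \ref{lem:closed} it is a continuous subbundle. We must show that $K=TS$.

Fix $v$ and let $\xi=p(v)$. For nonzero $Y\in T_\xi S$ set
\[
\chi(Y)=\limsup_{t\to\infty}\frac1t\log|Y|_{\phi_tv}.
\]
By \eqref{eq:rates} the values of $\chi$ lie in $[a,b]$. Let $\chi_0$ be their
infimum. We claim that
\begin{equation}\label{eq:slow}
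\chi(Y)<\chi_0+a\quad\Longrightarrow\quad Y\in K_\xi .
\end{equation}
Take $w\in p^{-1}(\xi)$ and put $Z=(L_v-L_w)Y$. Moving $w$ along its orbit does
not change $L_w$, so we may assume that $w$ lies on the strong stable leaf of
$v$. Then $\phi_tv$ and $\phi_tw$ are at leafwise distance $O(e^{-at})$, and for
large $t$ Lemma \ref{lem:lip} gives
\[
|Z|_{\phi_tv}=|(L_{\phi_tv}-L_{\phi_tw})Y|_{\phi_tv}
\leq C_2e^{-at}|Y|_{\phi_tv}.
\]
If $Z\neq0$, this yields $\chi(Z)\leq\chi(Y)-a<\chi_0$, which is impossible. So
\eqref{eq:slow} holds.

If $n$ is even, then $b<2a\leq\chi_0+a$, so \eqref{eq:slow} applies to every
nonzero $Y$. If $n$ is odd, it applies to some nonzero $Y$, and
Lemma \ref{lem:euler} gives $K=TS$.
\end{proof}

We may now regard $L$ as a continuous endomorphism of $TS$ that commutes with
$\Gamma$. Lemma \ref{lem:closed} then gives the subbundles we want. (Their use
is suggested in a remark that \cite{MP} attributes to its referee.)

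\begin{cor}\label{cor:kernel}
For every real polynomial $q$, the kernel of $q(L)$ is a continuous
$\Gamma$-invariant subbundle of $TS$.
\end{cor}

\section{North-South dynamics and invariant foliations}

This section is used only for even $n$. As $M$ admits a metric of negative
curvature, $\tM$ is Gromov hyperbolic. Its ideal boundary $\partial\tM$ is a
compact metrizable space on which $\Gamma$ acts by homeomorphisms. We quote the
usual consequences of the Morse lemma and the existence of an element with
North-South dynamics.

\begin{thm}[{\cite[Chapter III.H]{BH}, \cite[Chapters 5, 7, 8]{GH}}]
\label{thm:boundary}\leavevmode
\begin{enumerate}
\item Each bi-Lipschitz ray $[0,\infty)\to\tM$ has an endpoint in
$\partial\tM$. Two such rays share their endpoint if and only if their Hausdorff
distance is finite. If rays with a common bi-Lipschitz constant converge locally
uniformly, their endpoints converge to that of the limit.
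\item There are $\gamma\in\Gamma$ and $\gamma^\pm\in\partial\tM$ such that
$\gamma^j\to\gamma^+$ as $j\to\infty$, uniformly on compact subsets of
$\partial\tM\setminus\{\gamma^-\}$.
\end{enumerate}
\end{thm}

The map in the next lemma is the one behind the orbit equivalences of Gromov
\cite{Gromov} and Ghys \cite{Ghys}.

\begin{lem}\label{lem:endpoint}
There is a continuous $\Gamma$-equivariant map $\Phi:S\to\partial\tM$ with finite
fibres.
\end{lem}

\begin{proof}
A weak leaf of $\tS$ is simply connected and $d\lambda$ vanishes on it, so
$\lambda$ has a primitive there. This primitive is Lipschitz with constant
$\max|\lambda|$, and grows along orbits at rate at least $\min\lambda(F)>0$.
Together with \eqref{eq:bilip}, this shows that the rays
$t\mapsto\pi(\phi_tv)$, $t\geq0$, are uniformly bi-Lipschitz. The endpoint of
this ray is continuous and equivariant in $v$, and constant on weak stable
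leaves. Call it $\Phi(p(v))$.

If $W$ is a weak unstable leaf, then $p|W$ is a submersion, so the sets $p(W)$
form an open cover of the compact space $S$. It therefore suffices to prove that
$\Phi$ is injective on each $p(W)$.

Let $v,w\in W$ with $\Phi(p(v))=\Phi(p(w))$. By Theorem \ref{thm:boundary}(1)
and \eqref{eq:bilip}, for each $t\geq0$ there is a path $c_t$ in $W$ from
$\phi_tv$ to the orbit of $w$, with length bounded independently of $t$. Apply
$\phi_{-t}$. This preserves the coefficient of $F$ in the velocity and shrinks
the $E^u$-component by a factor $O(e^{-at})$. So the paths $\phi_{-t}\circ c_t$,
which start at $v$, have bounded length and stay in one compact set. On that set
$dp$ is bounded, and $dp(F)=0$. Thus $p\circ\phi_{-t}\circ c_t$ joins $p(v)$ to
$p(w)$ and has length $O(e^{-at})$. Letting $t\to\infty$ gives $p(v)=p(w)$.
\end{proof}

Here is the version of Foulon's theorem \cite{Foulon} that we need.

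\begin{prop}\label{prop:foliation}
Let $P\subseteq TS$ be a $\Gamma$-invariant subbundle of rank $r\geq1$. Suppose
that near every point there are $C^1$ coordinates $y_1,\dots,y_m$ in which $P$
is spanned by $\partial_1,\dots,\partial_r$. Then $P=TS$.
\end{prop}

\begin{proof}
Suppose $r<m$. Take $\gamma$ from Theorem \ref{thm:boundary}(2), and consider
the finite sets $\Lambda^\pm=\Phi^{-1}(\gamma^\pm)$. All charts below are of the
kind in the statement.

Choose disjoint charts around the points of $\Lambda^+$, and let $O$ be their
union. The last coordinates of these charts define a $C^1$ function $f_0$ on
$O$, with no critical points and with $df_0|P=0$. Next choose disjoint charts
centred at the points of $\Lambda^-$, rescaled so that each contains the ball
$\{|y|\leq2\}$. Let $R\subseteq S$ be the complement of the open balls
$\{|y|<1\}$ in these charts.

The compact set $\Phi(R)$ misses $\gamma^-$, and the compact set
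$\Phi(S\setminus O)$ misses $\gamma^+$. By equivariance, $\gamma^jR\subseteq O$
for large $j$. Then $f=f_0\circ\gamma^j$ is a $C^1$ function near $R$, again
with no critical points and with $df|P=0$.

The maximum of $f|R$ cannot be attained in the interior of $R$, so it is
attained at a point $y$ with $|y|=1$ in one of the charts. Choose
$\epsilon=\pm1$ with $\epsilon y_1\geq0$. For $0<s\leq1$ the point
$y+(\epsilon s,0,\dots,0)$ has norm in $(1,2]$, so it is interior to $R$. But
$f$ is constant along this segment, because $\partial_1\in P$. The maximum is
thus attained at an interior point, a contradiction.
\end{proof}

\section{Proof of Theorem A}

We first show that $L=\rho\,\Id$ for a constant $\rho\in\R$.

\subsection*{Even dimensions}

Here $m$ is odd, so at a given point of $S$ the endomorphism $L$ has a real
eigenvalue $\rho$. By Corollary \ref{cor:kernel}, $P=\ker(L-\rho)$ is an
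invariant subbundle of $TS$ of some rank $r\geq1$.

By \eqref{eq:kernel} the smooth closed form $\eta=d\lambda-\rho\omega$ has
constant rank, so $\ker\eta$ is a smooth involutive distribution on $\tS$. Let
$U$ be a strong unstable leaf. Again by \eqref{eq:kernel}, the distribution
$TU\cap\ker\eta$ on $U$ has constant rank $r$, so it too is smooth and
involutive. The local $C^1$ diffeomorphism $p|U$ carries it to $P$. The
Frobenius theorem therefore supplies the charts required in
Proposition \ref{prop:foliation}. Hence $P=TS$, that is, $L=\rho\,\Id$.

\subsection*{Odd dimensions}

Let $q$ be a monic irreducible real factor of the characteristic polynomial of
$L$ at one point. Corollary \ref{cor:kernel} and Lemma \ref{lem:euler} show that
$q(L)=0$ everywhere. We are done if $q$ is linear. Suppose instead that
$q(t)=(t-c)^2+\tau^2$ with $\tau>0$, and put
\[
J=(L-c)/\tau,\qquad \eta=(d\lambda-c\,\omega)/\tau .
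\]
Then $J^2=-\Id$.

Recall that $S$ is a fibre of $\tS$. A vector $Y$ tangent to $S$ thus has
components $Y^u\in E^u$ and $Y^s\in E^s$. By Theorem \ref{thm:transverse}, the
maps $Y\mapsto Y^u$ and $Y\mapsto Y^s$ are isomorphisms. The first is the
inverse of $dp|E^u$, so it commutes with $J$. Therefore
\[
h(Y,Z)=\omega(Y^u,Z^s)
\]
is a continuous nondegenerate bilinear form on $TS$, and on $TS$ we have
\[
\omega(Y,Z)=h(Y,Z)-h(Z,Y),\qquad \eta(Y,Z)=h(JY,Z)-h(JZ,Y).
\]
Both $\alpha$ and $\pi^*\sigma$ vanish on the fibre $S$, so $\omega|S=0$ and $h$
is symmetric. The eigenspaces of $h$ with positive eigenvalue, taken with
respect to the round metric, add up to a continuous subbundle of $TS$. By
Lemma \ref{lem:euler}, $h$ is definite. Consequently
\[
\eta(Y,JY)=h(JY,JY)+h(Y,Y)\neq0\qquad\text{for }Y\neq0 .
\]
So $\eta|S=\tau^{-1}d(\lambda|S)$ is nondegenerate. Its top power is an exact
volume form on the closed manifold $S$, which contradicts Stokes' theorem.

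\subsection*{The contact form}

In both cases $L=\rho\,\Id$, so $d\lambda=\rho\omega$ by \eqref{eq:kernel}. As
in \cite{CFP}, we use that $\omega^{n-1}$ is exact. Indeed, it is cohomologous
to $\pi^*\sigma^{n-1}$, which is zero because $2n-2>n$. Hence
\begin{equation}\label{eq:closed}
\int_\Sigma\beta\wedge\omega^{n-1}=0\qquad\text{for every closed $1$-form }\beta .
\end{equation}
Thus $\lambda$ is not closed, so $\rho\neq0$ and $\omega$ is exact. The fibres
of $\Sigma\to M$ are connected and simply connected, so
$\pi^*:H^2(M;\R)\to H^2(\Sigma;\R)$ is injective. It follows that
$\sigma=d\theta$ for some $1$-form $\theta$.

Finally, $\mu=-\alpha+\pi^*\theta$ is a primitive of $\omega_1$ on all of $TM$.
Applying \eqref{eq:closed} to $\lambda-\rho\mu$ gives
\[
0<\int_\Sigma\lambda\wedge\omega^{n-1}
=\rho\int_\Sigma\mu\wedge\omega^{n-1}
=\rho\int_{\{|v|^2\leq2k\}}\omega_1^n .
\]
So $\rho>0$, and the form $\lambda/\rho$ shows that $(\Sigma,\omega)$ is of
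contact type. This proves Theorem A.\qed

\begin{rem}
Merry and Paternain expected the negatively curved metric to be unnecessary. For
odd $n$ the proof above never uses it. For even $n$ it enters only through
Theorem \ref{thm:boundary}, which holds whenever $\tM$ is noncompact and Gromov
hyperbolic. Noncompactness follows from the bi-Lipschitz rays in the proof of
Lemma \ref{lem:endpoint}. A recent preprint of Butler
\cite[Theorem 1.1]{Butler} shows that the universal cover of a weak unstable
leaf of a smooth Anosov flow is Gromov hyperbolic, and \eqref{eq:bilip}
transfers this to $\tM$. Granting that result, the curvature hypothesis can be
dropped for even $n$ too.
\end{rem}

\end{document}
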